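\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{{\mathbb R^d_+}}
\newcommand{\Rb}{{\mathbb R^{d-1}}}
\newcommand{\Sy}{\mathbb S}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}\newcommand{\bbH}{\mathbb H}
\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bI}{\mathbf I}\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
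\newcommand{\be}{\mathbf e}\newcommand{\bn}{\mathbf n}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bsig}{\boldsymbol\sigma}\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\bTh}{\boldsymbol\Theta}\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Regularity up to the boundary in viscoplasticity]
{Sobolev regularity of the stress up to the boundary in viscoplasticity with power-law flow rules}
\author{Claude}
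\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-static elasto-viscoplasticity with a flow rule of polynomial growth, with or without linear kinematic hardening. The laws of Norton--Hoff and of Perzyna are included. It is known that the stress has square integrable first derivatives in the interior, whereas at the boundary the available results give only a fraction of a derivative. We prove that the stress belongs to $W^{1,2}$ up to the boundary, in every dimension, for every growth exponent $p\ge2$, and for large data. The normal derivative is controlled by a new weighted bilinear estimate in the half-space, which needs no Muckenhoupt condition. In two dimensions we deduce that solutions are globally as smooth as the data and the flow rule permit.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the quasi-static evolution of an elasto-viscoplastic body,
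\begin{equation}\label{eq:main}
\begin{aligned}
-\diver\bsig=\mathbf f,\qquad \bsig&=\bbC(\bD\bu-\bZ)&&\text{in }I\times\Omega,\\
\partial_t\bZ=\bG(\bX),\qquad \bX&=\bsig^D-\bbH\bZ&&\text{in }I\times\Omega,\\
\bu&=\bu_D&&\text{on }I\times\Gamma_D,\\
\bsig\bn&=\mathbf g&&\text{on }I\times\Gamma_N,\\
\bZ(0)&=\bZ_0&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $I=(0,T)$, and $\Omega\subset\R^d$, $d\ge2$, is a bounded domain. The unknowns are the displacement $\bu$, with symmetric gradient $\bD\bu$, the stress $\bsig$, with deviator $\bsig^D$, and the trace-free inelastic strain $\bZ$. The elasticity tensor $\bbC$ may be anisotropic, and the hardening tensor $\bbH$ may vanish. The model case for the flow rule (cf.~Definition~\ref{def:G}) is
\begin{equation}\label{eq:example}
\bG(\bX)=\big(|\bX|-\sigma_0\big)_+^{p-1}\frac{\bX}{|\bX|},\qquad \sigma_0\ge0,\quad 2\le p<\infty .
\end{equation}
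For $\sigma_0=0$ and $\bbH=0$ this is the Norton--Hoff law of creep. For $\sigma_0>0$ it is the overstress law of Perzyna~\cite{Per}.

Our aim is to show that weak solutions satisfy
\begin{equation}\label{eq:goal}
\esssup_{t\in I}\int_\Omega|\nabla\bsig|^2\,dx+\int_I\int_\Omega(1+|\bX|)^{p-2}|\nabla\bX|^2\,dx\,dt\le C .
\end{equation}
The second term is best expressed through the quantity
\begin{equation}\label{eq:F}
\bF(\bX):=(1+|\bX|)^{\frac{p-2}2}\bX .
\end{equation}
Estimate \eqref{eq:goal} is what difference quotients give when there is no boundary. The question is whether it survives in a bounded domain.

The existence theory for \eqref{eq:main} is classical, see Temam~\cite{Tem} and Alber~\cite{Alb}. Interior $W^{1,2}$-regularity of the stress was proved by Bensoussan and Frehse~\cite{BF} for the Norton--Hoff law, and by Alber and Nesenenko~\cite{AN} for general monotone flow rules with kinematic hardening. Up to the boundary, the latter authors obtained $W^{s,2}$-regularity for $s<\frac13$, and Knees~\cite{Kn} reached $s<\frac12$. For the rate-independent von Mises model with hardening we refer to Frehse and L\"obach~\cite{FL}, and to Bul\'\i\v cek, Frehse and Specovius-Neugebauer~\cite{BFS}, who arrive at the order $\frac35$ and point out that the optimal boundary regularity is open. A full derivative is available for a single step of a time discretization (Neff and Knees~\cite{NK}). It is also available if $\bG$ is globally Lipschitz, because then \eqref{eq:main} can be solved in $W^{1,2}(\Omega)$ by Picard iteration. In \eqref{eq:example} this covers only $p=2$.

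We prove \eqref{eq:goal} for all $p\ge2$ and $d\ge2$, with or without hardening (Theorem~\ref{thm:MT}). To our knowledge this is new for every $p>2$. We need no smallness or safe-load condition and no time derivatives of the loads. For $d=2$ we deduce that the stress is H\"older continuous in space up to the boundary, and smooth if the data and $\bG$ are smooth (Theorem~\ref{thm:2d}). Our constants depend on $p$, and we make no claim about the rate-independent limit.

\subsection{Outline of the proof}
We explain the argument formally, for $\bbH=0$ and vanishing loads, in the half-space $\{x_d>0\}$. With $\bv=\partial_t\bu$, differentiation of \eqref{eq:main} gives
\[
\frac12\frac d{dt}\int\bbC^{-1}\partial_i\bsig\cdot\partial_i\bsig\,dx+\int\partial_i\bG(\bX)\cdot\partial_i\bX\,dx=\int\partial_i\bsig\cdot\partial_i\nabla\bv\,dx .
\]
The right-hand side vanishes for $i<d$. For $i=d$ the equilibrium equation turns it into
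\begin{equation}\label{eq:bterm}
-\sum_{\beta<d}\int_{\{x_d=0\}}\bsig\be_\beta\cdot\partial_\beta\partial_d\bv\,dx' .
\end{equation}
Seregin and Shilkin~\cite{SS} showed how the equation and integration by parts reduce normal to tangential derivatives when the stress is a pointwise function of the symmetric gradient. Their method was developed further in \cite{BR20,BR22,BD}. It pairs a derivative of the stress with a derivative of the strain at the same point, where the two carry reciprocal weights. In our case $\bD\bv=\bbC^{-1}\partial_t\bsig+\bG(\bX)$, and \eqref{eq:goal} contains neither $\nabla\partial_t\bsig$ nor a weighted gradient of the pressure.

We therefore use that $\bv$ solves a linear elliptic system with source $\bG(\bX)$, while $\bsig$ solves one with source $\bX$. We decompose \eqref{eq:bterm} into tangential frequencies and express each piece through the sources. This leaves products of the form
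\[
|\nabla'\bG(\bX)(y)|\;|\bX(z)-\bX(y)|
\]
at two \emph{different} points $y,z$, where $\nabla'$ is the tangential gradient. Such a product is bounded by a multiple of
\[
|\nabla'\bF(\bX)(y)|\;|\bF(\bX(z))-\bF(\bX(y))| .
\]
The weight has disappeared, and the frequencies can be summed by Hardy's inequality. In this way \eqref{eq:bterm} is bounded by $\delta\|\nabla\bF(\bX)\|_2^2+c_\delta\|\nabla'\bF(\bX)\|_2^2$ for every $\delta>0$, which closes the estimate.

To justify the computations we replace $\bG$ by a flow rule that grows linearly beyond a level $A$, and we work with N-functions whose constants do not depend on $A$. This device is due to M\'alek, Ne\v cas and R\r u\v zi\v cka~\cite{MNR}, and in the N-function form to Berselli and R\r u\v zi\v cka~\cite{BR22}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} treats the flow rules, their approximation, and the facts needed from linear elasticity. Section~\ref{sec:half} contains the bilinear estimate and the representation of boundary values. In Section~\ref{sec:reg} we state and prove the regularity theorems.

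\section{Flow rules, N-functions and linear elasticity}\label{sec:prelim}

\subsection{Notation}
We write $\Sy$ for the symmetric $d\times d$ matrices, $\Sy_0$ for the trace-free ones, and $\bP^D$ for the orthogonal projection of $\bP\in\Sy$ onto $\Sy_0$. Scalar products are denoted by a dot. We set $(\nabla\bv)_{ij}=\partial_jv_i$, and the divergence acts on rows. The norms of $L^q$ and $W^{l,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{l,q}$.

The tensor $\bbC:\Sy\to\Sy$ is constant, symmetric and positive definite. On a general matrix it acts through the symmetric part. The tensor $\bbH:\Sy_0\to\Sy_0$ is constant and symmetric, and either zero or positive definite. The boundary $\partial\Omega$ is of class $C^4$. It is the disjoint union of two closed sets $\Gamma_D$ and $\Gamma_N$, one of which may be empty. (Where the type of boundary condition changes, \eqref{eq:goal} fails already in linear elasticity.)

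Constants $c$ may depend on $\Omega$, $\Gamma_D$, $T$, $\bbC$, $\bbH$ and the characteristics of $\bG$, but never on the parameter $A$ introduced below. We write $f\sim g$ if $f\le cg$ and $g\le cf$.

\subsection{Flow rules and their approximation}

\begin{definition}[Flow rule with $p$-growth]\label{def:G}
Let $p\in[2,\infty)$. A locally Lipschitz map $\bG:\Sy_0\to\Sy_0$ with $\bG(\mathbf0)=\mathbf0$ is a \emph{flow rule with $p$-growth} if there are $\gamma_1,\gamma_2,\gamma_3>0$ such that
\[
\partial\bG(\bP)\bQ\cdot\bQ\ge\big(\gamma_1(1+|\bP|)^{p-2}-\gamma_2\big)|\bQ|^2,\qquad|\partial\bG(\bP)|\le\gamma_3(1+|\bP|)^{p-2}
\]
for a.e.\ $\bP\in\Sy_0$ and all $\bQ\in\Sy_0$. We call $(p,\gamma_1,\gamma_2,\gamma_3)$ its \emph{characteristics}.
\end{definition}

\begin{remark}
The derivative of \eqref{eq:example} is symmetric, with eigenvalues $(p-1)(t-\sigma_0)^{p-2}$ and $(t-\sigma_0)^{p-1}/t$ for $t=|\bX|>\sigma_0$, and it vanishes for $t<\sigma_0$. Hence \eqref{eq:example} has $p$-growth. So do finite sums of such laws with positive coefficients, $p$ being the largest exponent. In general $\bG$ need not be monotone, isotropic, or derived from a potential.
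\end{remark}

For $A\ge1$ we set
\[
a(t):=(1+\min\{t,A\})^{p-2},\qquad\varphi(t):=\int_0^ta(s)s\,ds,\qquad\bF^A(\bP):=\sqrt{a(|\bP|)}\,\bP .
\]
The complementary N-function is $\varphi^*(s)=\sup_{t\ge0}(st-\varphi(t))$.

\begin{lemma}\label{lem:phi}
The following statements hold for $s,t\ge0$.
\begin{itemize}
\item[(i)] $t^2\le2\varphi(t)\le a(t)t^2\le p\,\varphi(t)\le c\,(1+t^p)$ and $t^{p'}\le c\,(1+\varphi^*(t))$.
\item[(ii)] The functions $\varphi(t)/t^2$ and $\varphi^*(t)/t^{p'}$ are non-decreasing, while $\varphi(t)/t^p$ and $\varphi^*(t)/t^2$ are non-increasing. In particular, $st\le\delta\varphi^*(s)+c_\delta\varphi(t)$ for every $\delta>0$.
\item[(iii)] $\varphi^*(a(s)t)\le a(s)(s^2+t^2)$.
\item[(iv)] For $\bX\in W^{1,2}$ we have $|\partial_i\bF^A(\bX)|^2\sim a(|\bX|)|\partial_i\bX|^2$ a.e., and
\begin{equation}\label{eq:two-point}
\sqrt{a(|\bQ|)}\,|\bP-\bQ|\le2\,|\bF^A(\bP)-\bF^A(\bQ)|\qquad\text{for all }\bP,\bQ\in\Sy_0 .
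\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) holds because $a\ge1$ is non-decreasing and $a(t)/t^{p-2}$ is non-increasing; its last inequality follows by conjugation. Thus $2\le t\varphi'(t)/\varphi(t)\le p$. For $s=\varphi'(t)$ we have $\varphi^*(s)=st-\varphi(t)$ and $(\varphi^*)'(s)=t$. Hence $p'\le s(\varphi^*)'(s)/\varphi^*(s)\le2$, and (ii) follows.

The same formula gives $\varphi^*(a(s)s)\le a(s)s^2$, which proves (iii) for $t\le s$. For $t>s>0$ we use $\varphi^*(a(s)t)\le(t/s)^2\varphi^*(a(s)s)$, and $s=0$ follows by continuity.

Finally let $\omega=\sqrt a$. The first part of (iv) follows from $0\le t\omega'(t)\le\frac{p-2}2\omega(t)$. Moreover,
\begin{multline*}
2\big(\bF^A(\bP)-\bF^A(\bQ)\big)\cdot(\bP-\bQ)\\
=\big(\omega(|\bP|)+\omega(|\bQ|)\big)|\bP-\bQ|^2+\big(\omega(|\bP|)-\omega(|\bQ|)\big)\big(|\bP|^2-|\bQ|^2\big).
\end{multline*}
The last product is non-negative, which gives \eqref{eq:two-point}.
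\end{proof}

\begin{lemma}[Approximation of a flow rule]\label{lem:GA}
Let $\bG$ have $p$-growth. There are maps $\bG^A\in C^1(\Sy_0;\Sy_0)$ with $\bG^A(\mathbf0)=\mathbf0$ which converge to $\bG$ locally uniformly as $A\to\infty$ and satisfy
\begin{equation}\label{eq:GA}
\partial\bG^A(\bP)\bQ\cdot\bQ\ge\big(c_1a(|\bP|)-c_2\big)|\bQ|^2,\qquad|\partial\bG^A(\bP)|\le c_3\,a(|\bP|).
\end{equation}
The constants $c_1,c_2,c_3>0$ depend only on $d$ and the characteristics of $\bG$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a smooth function with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. Consider
\[
\zeta(|\bP|/A)\,\bG(\bP)+KA^{p-2}(|\bP|-A)_+\frac{\bP}{|\bP|}.
\]
The derivative of the second term is positive semi-definite and bounded by $cKA^{p-2}$. It vanishes for $|\bP|<A$, and its eigenvalues are at least $KA^{p-2}/2$ for $|\bP|>2A$. For $|\bP|>2A$ the derivative of the first term is bounded by $cA^{p-2}$. For $|\bP|<2A$ the first term equals $\bG(\bP)$, and $a(|\bP|)\sim(1+|\bP|)^{p-2}$. Hence the sum satisfies \eqref{eq:GA} a.e.\ if $K$ is large, independently of $A$.

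Now mollify with radius $1/A$ and subtract the value at the origin. This preserves \eqref{eq:GA} with new constants, since $a(|\bP+\bQ|)\sim a(|\bP|)$ for $|\bQ|\le1$.
\end{proof}

We also need the interpolation theorem of Marcinkiewicz and Zygmund~\cite{Zy}. We recall its proof to show that the constant does not depend on $A$.

\begin{lemma}\label{lem:interp}
Let $\mathcal L$ be a sublinear operator that is bounded from $L^q$ to $L^q$ for all $q\in(1,\infty)$, and let $\Phi\in\{\varphi,\varphi^*\}$. Then $\int\Phi(|\mathcal Lf|)\le c\int\Phi(|f|)$ for all $f\in L^2$, where $c$ depends only on $\mathcal L$ and $p$.
\end{lemma}
\begin{proof}
Fix $1<q_0<p'$ and $q_1>p$. Splitting $f$ at the height $s$ gives
\[
\big|\{|\mathcal Lf|>s\}\big|\le cs^{-q_0}\int_{\{|f|>s\}}|f|^{q_0}+cs^{-q_1}\int_{\{|f|\le s\}}|f|^{q_1}.
\]
Multiply by $\Phi(s)/s$ and integrate over $s>0$. By Lemma~\ref{lem:phi}\,(ii), each of
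\[
\int_0^t\Phi(s)\frac{ds}s,\qquad t^{q_0}\int_0^t\Phi(s)\frac{ds}{s^{1+q_0}},\qquad t^{q_1}\int_t^\infty\Phi(s)\frac{ds}{s^{1+q_1}}
\]
is comparable to $\Phi(t)$. The claim follows from Fubini's theorem.
\end{proof}

\subsection{Residual stresses}
A field $\bR\in L^1(\Omega;\Sy)$ is \emph{self-equilibrated} if $\int_\Omega\bR\cdot\nabla\bphi\,dx=0$ for all $\bphi\in C^\infty(\overline\Omega)$ vanishing near $\Gamma_D$. These test functions are dense in $W^{1,q}_D(\Omega)$, the space of $W^{1,q}$-fields with zero trace on $\Gamma_D$.

We use the following classical facts, see \cite{ADN,Gey,SW}. Let $1<q<\infty$ and $\bZ\in L^q(\Omega;\Sy)$. There is a unique $\cU\bZ\in W^{1,q}_D(\Omega)$, orthogonal to the rigid motions if $\Gamma_D=\emptyset$, such that
\[
\cR\bZ:=\bbC(\bD\,\cU\bZ-\bZ)
\]
is self-equilibrated. For $l=0,1$, and for all $l\in\mathbb N$ if $\partial\Omega\in C^\infty$, we have
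\begin{equation}\label{eq:ADN}
\|\cU\bZ\|_{l+1,q}+\|\cR\bZ\|_{l,q}\le c(l,q)\,\|\bZ\|_{l,q}.
\end{equation}

\begin{lemma}\label{lem:elast}
Let $\bZ\in L^q(\Omega;\Sy_0)$ for some $q>1$. Put $\bw=\cU\bZ$, $\bR=\cR\bZ$ and $\bS=\bR^D-\bbH\bZ$.
\begin{itemize}
\item[(i)] If $\bZ\in W^{1,2}(\Omega)$, then
\[
\int_\Omega\varphi^*(|\bw|+|\nabla\bw|+|\nabla^2\bw|)\,dx\le c\int_\Omega\varphi^*(|\bZ|+|\nabla\bZ|)\,dx .
\]
\item[(ii)] If $\bbH\ne0$, then $\bR=\widetilde\bbC(\bD\bw+\bbH^{-1}\bS)$ with a constant, symmetric and positive definite tensor $\widetilde\bbC$. The triple $(\bw,\nabla\bw,\bR)$ is the image of $\bS$ under a linear operator that is bounded on every $L^s(\Omega)$, $1<s<\infty$.
\item[(iii)] If $\bbH=0$, then $\bR=\bS+\pi\bI$. With $\bar\pi$ the mean value of $\pi$, the function $\pi-\bar\pi$ is the image of $\bS$ under such an operator.
\end{itemize}
\end{lemma}
\begin{proof}
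(i) Let $\mathcal Q(f_0,\mathbf f_1)$ be the weak solution of $h-\Delta h=f_0-\diver\mathbf f_1$ with the natural boundary condition. Then $\mathcal Q:L^s\times L^s\to W^{1,s}$ is bounded for all $s\in(1,\infty)$, and $\mathcal Q(h,\nabla h)=h$. Apply Lemma~\ref{lem:interp} to $\nabla^j\cU\mathcal Q$ for $j=0,1,2$, with $\mathcal Q$ acting on each entry.

(ii) We have $\bD\bw=\bbC^{-1}\bR+\bbH^{-1}\bR^D-\bbH^{-1}\bS$. Let $\widetilde\bbC$ be the inverse of $\bP\mapsto\bbC^{-1}\bP+\bbH^{-1}\bP^D$, and use uniqueness and \eqref{eq:ADN} for this tensor.

(iii) Let $\mathcal B$ be Bogovski\u\i's right inverse of the divergence~\cite{Bo}. It maps mean-free functions in $L^s$ boundedly into $W^{1,s}_0$. For smooth $h$ we have
\[
\int_\Omega(\pi-\bar\pi)h\,dx=-\int_\Omega\bS\cdot\nabla\mathcal B(h-\bar h)\,dx ,
\]
and the claim follows by duality.
\end{proof}

\section{Estimates in the half-space}\label{sec:half}
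We write $y=(y',y_d)$ and $\Rp=\{y_d>0\}$, and we identify $x\in\Rb$ with the boundary point $(x,0)$. Greek indices run from $1$ to $d-1$. Boundary values are understood as traces.

\subsection{Test functionals}
Let $\cS$ be the space of real smooth functions on $\overline{\Rp}$ that decay with all derivatives faster than any power, and whose Fourier transform with respect to $y'$ is supported in $\{1\le|\zeta|\le2\}$. This space is invariant under differentiation and under multiplication by polynomials. Every $K\in\cS$ can be written as
\begin{equation}\label{eq:div}
K=\sum_\alpha\partial_\alpha K_\alpha,\qquad K_\alpha\in\cS,\quad\widehat K_\alpha=-i\zeta_\alpha|\zeta|^{-2}\widehat K .
\end{equation}

\begin{definition}[Test functional]
For $x\in\Rb$, $r>0$ and $\theta\in\cS$ we set
\[
\theta_r[f](x):=\int_\Rb\theta(y',0)f(x+ry',0)\,dy' .
\]
A \emph{test functional} is an expression of the form
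\[
\Lambda f(x,r)=\int_\Rp K(y)f(x+ry)\,dy+\theta_r[f](x).
\]
The kernels $K,\theta$ may depend continuously on $x$, within a bounded subset of $\cS$.
\end{definition}

Constants may depend on these bounded sets. With $k(y)=(1+|y|)^{-d-1}$ we define the averages
\[
\av f:=\int_\Rp k(y)|f(x+ry)|\,dy,\qquad\av f^0:=\int_\Rb k(y',0)|f(x+ry',0)|\,dy' .
\]
Like $\Lambda f$, they are functions of $(x,r)\in\Rp$. If $M$ is the Hardy--Littlewood maximal operator and $f$ is extended by zero, then
\begin{equation}\label{eq:max}
\av f(x,r)\le c\,Mf(x,r).
\end{equation}

\begin{lemma}\label{lem:Lambda}
Let $\Lambda$ be a test functional, $f\in W^{1,2}(\Rp)$, $f_0\in\R$ and $\eps\in(0,1]$. Then
\begin{align}
|\Lambda f|&\le c\,\big(\av{f-f_0}+\av{f-f_0}^0\big),\label{eq:L0}\\
|\Lambda f|&\le cr\,\big(\eps^{-1}\av{\nabla'f}+\av{\mathbf1_{\{y_d<\eps r\}}\partial_df}\big).\label{eq:L1}
\end{align}
In particular $|\Lambda f|\le cr\av{\nabla f}$. If $f\in W^{2,2}(\Rp)$, then also $|\Lambda f|\le cr^2\av{\nabla^2f}$.
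\end{lemma}
\begin{proof}
By \eqref{eq:div}, $\Lambda$ annihilates constants, which gives \eqref{eq:L0}. For the volume integral, \eqref{eq:L1} follows from \eqref{eq:div} and integration by parts. In the boundary integral we insert
\[
f(x+ry',0)=\frac1\eps\int_0^\eps f(x+ry',rs)\,ds-r\int_0^\eps\Big(1-\frac s\eps\Big)\partial_df(x+ry',rs)\,ds
\]
and treat the first term in the same way. Finally, for $f\in W^{2,2}$ formula \eqref{eq:div} gives $\Lambda f=r\sum_\alpha\Lambda_\alpha\partial_\alpha f$ with test functionals $\Lambda_\alpha$. We apply \eqref{eq:L1} to these.
\end{proof}

The next lemma is a form of Calder\'on's reproducing formula~\cite{Ca}.

\begin{lemma}\label{lem:calderon}
There is $\psi\in\cS$ such that for all $f,g\in W^{1,2}(\Rp)$
\[
\int_\Rp\big(\partial_df\,\partial_\beta g-\partial_\beta f\,\partial_dg\big)\,dy=\int_0^\infty\!\!\int_\Rb\psi_r[f]\;(\partial_\beta\psi)_r[g]\,dx\,\frac{dr}{r^2}.
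\]
\end{lemma}
\begin{proof}
Choose $\psi$ such that $\widehat\psi(\cdot,0)$ is real and radial, with $\int_0^\infty\widehat\psi(r\zeta,0)^2\frac{dr}r=1$ for $\zeta\ne0$. For $f,g\in C_c^\infty(\R^d)$, the left-hand side equals
\[
-\int_\Rb f\,\partial_\beta g\,dx=-\int_0^\infty\!\!\int_\Rb\psi_r[f]\,\psi_r[\partial_\beta g]\,dx\,\frac{dr}r
\]
by Plancherel's theorem. Moreover $\psi_r[\partial_\beta g]=-r^{-1}(\partial_\beta\psi)_r[g]$. The general case follows by density, because for $\theta\in\cS$
\[
\int_0^\infty\|\theta_r[f]\|_2^2\,\frac{dr}{r^2}\le c\int_\Rb|\zeta|\,|\widehat f(\zeta,0)|^2\,d\zeta\le c\,\|f\|_{1,2}^2 .\qedhere
\]
\end{proof}

\subsection{A weighted bilinear estimate}
The following proposition is the key step. It requires no regularity of the weight $\omega$.

\begin{proposition}\label{prop:bilinear}
Let $f,g\in W^{1,2}(\Rp)$, and let $\bW\in W^{1,2}(\Rp)$ be vector-valued. Let $\omega\ge0$ be measurable and $0\le h_1,h_2\in L^2(\Rp)$. Assume that for a.e.\ $y,z\in\Rp$
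\begin{gather}
|\nabla'g(y)|\le\omega(y)h_1(y),\qquad|\partial_dg(y)|\le\omega(y)h_2(y),\label{eq:hyp-g}\\
\omega(y)\,|f(z)-f(y)|\le|\bW(z)-\bW(y)|.\label{eq:hyp-f}
\end{gather}
Then for all test functionals $\Lambda,\Lambda'$ and all $\eps\in(0,1]$
\[
\int_0^\infty\!\!\int_\Rb|\Lambda f|\,|\Lambda'g|\,dx\,\frac{dr}{r^2}\le c\,\big(\eps^{-1}\|h_1\|_2+\eps^{1/2}\|h_2\|_2\big)\|\nabla\bW\|_2 ,
\]
where $c$ depends only on $d$, $\Lambda$ and $\Lambda'$.
\end{proposition}
\begin{proof}
Let $\kappa$ be the measure on $\overline{\Rp}$ with density $k$ with respect to the sum of the volume measure and the surface measure of the boundary. For a.e.\ $y$, inequality \eqref{eq:hyp-f} passes to traces in $z$. We estimate $\Lambda'g$ by \eqref{eq:L1} and \eqref{eq:hyp-g}. Under the resulting integral over $y$ we estimate $\Lambda f$ by \eqref{eq:L0} with $f_0=f(x+ry)$, and then we use \eqref{eq:hyp-f}. This gives
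\begin{equation}\label{eq:pointwise}
\begin{aligned}
|\Lambda f|\,|\Lambda'g|\le cr\iint k(y)\,&\big(\eps^{-1}h_1(x+ry)+\mathbf1_{\{y_d<\eps\}}h_2(x+ry)\big)\\
&\times|\bW(x+rz)-\bW(x+ry)|\,dy\,d\kappa(z).
\end{aligned}
\end{equation}
Put
\[
n(s)=\|\nabla\bW(\cdot,s)\|_{L^2(\Rb)},\qquad\bar n(\ell)=\frac1\ell\int_0^\ell n(s)\,ds .
\]
Hardy's inequality gives $\|\bar n\|_{L^2(0,\infty)}\le2\|\nabla\bW\|_2$. For $y,z\in\overline{\Rp}$ with $|y|,|z|\le\ell$ we claim that
\begin{equation}\label{eq:increment}
\|\bW(\cdot+z)-\bW(\cdot+y)\|_{L^2(\Rb)}\le4\ell\,\bar n(\ell).
\end{equation}
Indeed, choose $s\in(0,\ell)$ with $n(s)\le\bar n(\ell)$. Join $y$ to $z$ by moving vertically to the height $s$, then horizontally, and then vertically again. Each vertical segment contributes at most $\int_0^\ell n$, and the horizontal one at most $2\ell\,n(s)$.

Now fix $y,z$, and let $\varrho=(1+|y|)(1+|z|)$. We apply the Cauchy--Schwarz inequality in $x$, then \eqref{eq:increment} with $\ell=r\varrho$, and then the Cauchy--Schwarz inequality in $r$. For $j=1,2$ we find
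\begin{multline*}
\int_0^\infty\!\!\int_\Rb h_j(x+ry)\,|\bW(x+rz)-\bW(x+ry)|\,dx\,\frac{dr}r\\
\le4\varrho\int_0^\infty\|h_j(\cdot,ry_d)\|_{L^2(\Rb)}\,\bar n(r\varrho)\,dr\le8\Big(\frac\varrho{y_d}\Big)^{1/2}\|h_j\|_2\|\nabla\bW\|_2 .
\end{multline*}
The integral $\iint k(y)(\varrho/y_d)^{1/2}\,dy\,d\kappa(z)$ is finite, and its part over $\{y_d<\eps\}$ is at most $c\,\eps^{1/2}$. The assertion follows from \eqref{eq:pointwise}.
\end{proof}

\subsection{Boundary values of equilibrated fields}
We next express boundary values of solutions of linear systems through their sources. The coefficients are those produced by flattening the graph of a function $b\in C_c^4(\Rb)$, namely
\begin{equation}\label{eq:BA}
\bB(y)=\bI-\sum_\alpha\partial_\alpha b(y')\,\be_d\otimes\be_\alpha,\qquad\bbA(y)\bP=\big(\bbC(\bP\bB(y))\big)\bB(y)^\top .
\end{equation}
They have bounded derivatives up to order three, and $\bbA\bP\cdot\bQ=\bbC(\bP\bB)\cdot\bQ\bB$. Let $Q$ be an open cube centred at the origin, and put $Q^+=Q\cap\Rp$ and $Q^0=Q\cap\{y_d=0\}$. Functions on $Q^+$ are extended by zero to $\Rp$.

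\begin{proposition}\label{prop:repr}
Let $\bSig,\bY\in W^{1,2}(Q^+;\R^{d\times d})$ with $\diver\bSig=\mathbf0$. Assume one of the following.
\begin{itemize}
\item[(a)] $\bSig=\bbA\nabla\bw-\bY$ with $\bw\in W^{2,2}(Q^+)$, and either $\bw=\mathbf0$ on $Q^0$ or $\bSig\be_d=\mathbf0$ on $Q^0$. The function $f$ is an entry of $\bSig$ or of $\nabla\bw$.
\item[(b)] $\bSig=\pi\bB^\top-\bY$ with a scalar function $\pi$, and $f$ is an entry of $\bSig$.
\end{itemize}
Then for $m\in C_c^3(Q)$ and $\theta\in\cS$ we have
\begin{equation}\label{eq:repr}
\theta_r[mf]=\sum_j\Lambda_j(m_jY_j)+E .
\end{equation}
The sum is finite, and the $Y_j$ are entries of $\bY$. The test functionals $\Lambda_j$ and the functions $m_j\in C_c^3(Q)$ do not depend on the fields, and $\spt m_j\subset\spt m$. In case {\rm(a)} the remainder satisfies both
\begin{align}
|E|&\le cr\,\av{|\bw|+|\nabla\bw|+|\bY|},\label{eq:E1}\\
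|E|&\le cr^2\av{|\bw|+|\nabla\bw|+|\nabla^2\bw|+|\bY|+|\nabla\bY|}.\label{eq:E2}
\end{align}
In case {\rm(b)} it satisfies $|E|\le cr\av{|\pi|+|\bY|}$.
\end{proposition}
\begin{proof}
Fix $x\in\Rb$, and let $\bbA_0=\bbA(x)$ and $\bB_0=\bB(x)$. Steps 1--3 concern case (a).

\emph{Step 1: Poisson kernels.} Given $\be\in\R^d$ and $\vartheta\in\cS$, we claim that there is a solution $\bPsi$ of $\diver\bbA_0\nabla\bPsi=\mathbf0$ in $\Rp$, with entries in $\cS$, which satisfies either one of the boundary conditions
\[
\bPsi=\vartheta\be\qquad\text{or}\qquad(\bbA_0\nabla\bPsi)\be_d=\vartheta\be .
\]
For $\zeta\ne0$ consider solutions of the form $\mathbf q=e^{i\zeta\cdot y'}\mathbf U(y_d)$. The matrix $\be\mapsto\bbA_0(\be\otimes\xi)\xi$ is positive definite for real $\xi\ne0$. For $\xi=(\zeta,\xi_d)$ its determinant is therefore a real polynomial in $\xi_d$ of degree $2d$ without real roots. Hence the exponentially decaying solutions form a space of dimension $d$, which depends smoothly on $\zeta$ and $\bB_0$.

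If such a solution has zero boundary value or zero traction, integration by parts gives $\int_0^\infty\bbA_0\nabla\mathbf q\cdot\overline{\nabla\mathbf q}\,dy_d=0$. Then $y\mapsto\mathbf q(\bB_0y)$ has vanishing symmetric gradient. So $\mathbf q$ is affine, and thus zero. Both boundary problems for $\mathbf U$ are therefore uniquely solvable, smoothly in $\zeta$ and $\bB_0$. We multiply the solution with datum $\be$ by $\widehat\vartheta(\zeta,0)$ and invert the Fourier transform. This yields $\bPsi$. Its entries stay in a bounded subset of $\cS$, since $\bB_0$ ranges over a compact set.

\emph{Step 2: Cauchy data.} We have $\diver(m\bSig)=\bSig\nabla m$ and $m\bSig=\bbA_0\nabla(m\bw)-\bN$, where
\[
\bN=m\bY+\bbA(\bw\otimes\nabla m)-(\bbA-\bbA_0)\nabla(m\bw).
\]
Green's formula with $\bPsi_r(y)=r^{1-d}\bPsi((y-x)/r)$ reads
\begin{multline}\label{eq:green}
\int_\Rb\big(m\bSig\be_d\cdot\bPsi_r-m\bw\cdot(\bbA_0\nabla\bPsi_r)\be_d\big)\,dy'\\
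=\int_\Rp\nabla\bPsi(y)\cdot\bN(x+ry)\,dy-r\int_\Rp\bPsi(y)\cdot(\bSig\nabla m)(x+ry)\,dy .
\end{multline}
If $\bw=\mathbf0$ on $Q^0$, we prescribe $\bPsi=\theta\be_i$ on the boundary. The left-hand side is then $\theta_r[m\Sigma_{id}]$. If $\bSig\be_d=\mathbf0$ on $Q^0$, we prescribe $(\bbA_0\nabla\bPsi)\be_d=\partial_\alpha\theta\,\be_i$. The left-hand side is then $\theta_r[m\partial_\alpha w_i]+\theta_r[w_i\partial_\alpha m]$.

The contribution of $m\bY$ to \eqref{eq:green} has the form of the sum in \eqref{eq:repr}. We check that all other terms obey \eqref{eq:E1} and \eqref{eq:E2}. For $\theta_r[w_i\partial_\alpha m]$ and for the term with $\bbA(\bw\otimes\nabla m)$, this follows from the last two bounds of Lemma~\ref{lem:Lambda}. The last term of \eqref{eq:green} is bounded by $cr\av\bSig$, and by Lemma~\ref{lem:Lambda} also by $cr^2\av{\nabla(\bSig\nabla m)}$.

It remains to treat the term with $\bbA-\bbA_0$. It is bounded by $cr\av{\nabla(m\bw)}$, because $|\bbA(x+ry)-\bbA_0|\le cr|y|$. For the second bound we write
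\[
\bbA(x+ry)-\bbA_0=r\sum_\alpha y_\alpha\partial_\alpha\bbA(x)+O(r^2|y|^2).
\]
The quadratic part contributes at most $cr^2\av{\nabla(m\bw)}$. The entries of $y_\alpha\nabla\bPsi$ belong to $\cS$, so by Lemma~\ref{lem:Lambda} the linear part contributes at most $cr^2\av{\nabla^2(m\bw)}$.

Under either boundary condition we have now proved the assertion for $f=\Sigma_{id}$ and for $f=\partial_\alpha w_i$, since one of these two families vanishes on $Q^0$.

\emph{Step 3: the remaining entries.} The identity
\[
\bbA(\partial_d\bw\otimes\be_d)\be_d=\bSig\be_d+\bY\be_d-\sum_\alpha\bbA(\partial_\alpha\bw\otimes\be_\alpha)\be_d
\]
can be solved for $\partial_d\bw$. Thus every entry of $\nabla\bw$ or $\bSig$ is a linear combination, with $C^3$ coefficients, of the $\Sigma_{id}$, the $\partial_\alpha w_i$ and the entries of $\bY$. We absorb the coefficients into $m$ and apply Step 2. The terms with $\bY$ already have the required form, since $\theta_r[\,\cdot\,]$ is a test functional.

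\emph{Step 4: case {\rm(b)}.} Since $B_{dd}=1$, we have $\bSig=(\Sigma_{dd}+Y_{dd})\bB^\top-\bY$. So it suffices to treat $f=\Sigma_{dd}$. Let $\theta_\alpha$ be as in \eqref{eq:div}, and let $\rho\in C_c^\infty(\R)$ be equal to $1$ near $0$. Put
\[
\bPsi(y)=\bB_0^{-1}\Big(\rho(y_d)\,\theta(y',0)\,\be_d-\rho'(y_d)\sum_\alpha\theta_\alpha(y',0)\,\be_\alpha\Big).
\]
Then $\bB_0^\top\cdot\nabla\bPsi=\diver(\bB_0\bPsi)=0$. On the boundary $\bPsi=\theta\be_d$, because $\bB_0\be_d=\be_d$. Testing $\diver(m\bSig)=\bSig\nabla m$ with $\bPsi_r$ gives
\begin{align*}
\theta_r[m\Sigma_{dd}]={}&\int_\Rp\nabla\bPsi(y)\cdot\big(m\bY-m\pi(\bB-\bB_0)^\top\big)(x+ry)\,dy\\
&-r\int_\Rp\bPsi(y)\cdot(\bSig\nabla m)(x+ry)\,dy .
\end{align*}
Apart from the one with $m\bY$, all terms are bounded by $cr\av{|\pi|+|\bY|}$.
\end{proof}

\section{Existence and uniqueness of regular solutions}\label{sec:reg}
The loads enter only through the solution $(\bu^e,\bTh)$ of the purely elastic problem
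\[
-\diver\bTh=\mathbf f,\quad\bTh=\bbC\bD\bu^e\ \text{ in }\Omega,\qquad\bu^e=\bu_D\ \text{ on }\Gamma_D,\qquad\bTh\bn=\mathbf g\ \text{ on }\Gamma_N .
\]
If $\Gamma_D=\emptyset$, the loads are assumed to be balanced, and displacements are taken modulo rigid motions. As usual (cf.~\cite{AN}), problem \eqref{eq:main} then reduces to $\bu=\bu^e+\cU\bZ$, $\bsig=\bTh+\cR\bZ$ and
\begin{equation}\label{eq:ode}
\partial_t\bZ=\bG(\bX),\qquad\bX=(\bTh+\cR\bZ)^D-\bbH\bZ,\qquad\bZ(0)=\bZ_0 .
\end{equation}

\begin{definition}[Weak and regular solutions]
A \emph{weak solution} of \eqref{eq:main} is a field $\bZ\in W^{1,p'}(I;L^{p'}(\Omega;\Sy_0))$ that satisfies \eqref{eq:ode} with $\bX\in L^p(I\times\Omega)$. It is called \emph{regular} if
\begin{equation}\label{eq:regular}
\begin{gathered}
\bsig,\ \bbH\bZ\in L^\infty(I;W^{1,2}(\Omega)),\qquad\bF(\bX)\in L^2(I;W^{1,2}(\Omega)),\\
\bZ\in W^{1,p'}(I;W^{1,p'}(\Omega)).
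\end{gathered}
\end{equation}
\end{definition}

Our assumption on the data is
\begin{equation}\label{eq:data}
\bZ_0\in W^{1,2}(\Omega;\Sy_0),\qquad\bTh\in L^p(I;W^{1,p}(\Omega))\cap L^\infty(I;W^{1,2}(\Omega)).
\end{equation}
The condition on $\bTh$ holds, for instance, if $\mathbf f$, $\bu_D$ and $\mathbf g$ are bounded in time with values in $L^p(\Omega)$, $W^{2-1/p,p}(\Gamma_D)$ and $W^{1-1/p,p}(\Gamma_N)$, respectively. We write $C$ for constants that may depend, in addition to the quantities allowed for $c$, on the norms in \eqref{eq:data}.

\begin{theorem}\label{thm:MT}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain whose $C^4$ boundary is the disjoint union of the closed sets $\Gamma_D$ and $\Gamma_N$. Let $\bbC$ be positive definite, let $\bbH$ be zero or positive definite, and let $\bG$ be a flow rule with $p$-growth, $2\le p<\infty$. Assume \eqref{eq:data}.

Then \eqref{eq:main} has exactly one weak solution. This solution is regular, and the norms in \eqref{eq:regular} are bounded by a constant $C$.
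\end{theorem}

\begin{remark}
By \eqref{eq:ADN} it follows that $\bu-\bu^e\in W^{1,p'}(I;W^{2,p'}(\Omega))$. In the presence of hardening we also get $\bu-\bu^e\in L^\infty(I;W^{2,2}(\Omega))$.
\end{remark}

The hypotheses of Theorem~\ref{thm:MT} are in force for the rest of the paper.

\subsection{The approximate problem}
We replace $\bG$ in \eqref{eq:ode} by the map $\bG^A$ of Lemma~\ref{lem:GA}. It is globally Lipschitz, so the Picard iterates $\bZ_n$ converge in $C(\overline I;L^2(\Omega))$ to the unique solution $\bZ$. By \eqref{eq:ADN},
\begin{equation}\label{eq:picard}
\|\bZ_{n+1}(t)\|_{1,q}\le\|\bZ_0\|_{1,q}+c(A,q)\int_0^t\big(\|\bZ_n\|_{1,q}+\|\bTh\|_{1,q}\big)\,ds .
\end{equation}
For $q=2$ this bounds the iterates in $L^\infty(I;W^{1,2}(\Omega))$. The equation then gives $\bZ\in W^{1,2}(I;W^{1,2}(\Omega))$. Until Section~\ref{sec:limit} we suppress the index $A$, and we set
\[
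\bw=\cU\bZ,\quad\bR=\cR\bZ,\quad\bV=\partial_t\bZ=\bG^A(\bX),\quad\bv=\cU\bV,\quad a=a(|\bX|).
\]
Thus $\bR\in W^{1,2}(I;W^{1,2}(\Omega))$ and $\bw,\bv\in L^2(I;W^{2,2}(\Omega))$, which justifies all computations below. We have
\begin{equation}\label{eq:relations}
\bD\bv=\bbC^{-1}\partial_t\bR+\bV,\qquad\bR^D-\bbH\bZ=\bX-\bTh^D .
\end{equation}
Lower order terms will be measured by
\[
\lambda:=|\bX|+|\bR|+|\bTh|+|\nabla\bTh|,\qquad\mu:=|\bv|+|\nabla\bv|+|\nabla^2\bv|+|\bV|+|\nabla\bV| .
\]
If $\bbH\ne0$, we add $|\bw|+|\nabla\bw|$ to $\lambda$. Finally we put
\[
\cK(t):=\int_\Omega\varphi(\lambda)\,dx,\qquad\cN(t):=\int_\Omega a\,|\nabla\bX|^2\,dx ,
\]
and $e(\bP,\bQ):=\bbC^{-1}\bP\cdot\bP+\bbH\bQ\cdot\bQ$. Note that $|\bP|^2+|\bbH\bQ|^2\sim e(\bP,\bQ)$.

\begin{proposition}\label{prop:energy}
We have $\int_I\cK\,dt\le C$. Moreover, for a.e.\ $t\in I$ and every $\delta>0$,
\begin{gather}
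\int_\Omega\varphi^*(\mu)\,dx+\|\bF^A(\bX)\|_{1,2}^2\le c\,(\cN+\cK),\label{eq:mu}\\
\int_\Omega\lambda\mu\,dx\le\delta\cN+c_\delta\cK .\label{eq:lower}
\end{gather}
\end{proposition}
\begin{proof}
From \eqref{eq:GA} we get $\bV\cdot\bX\ge c_1\varphi(|\bX|)-c_2|\bX|^2$. For every directional derivative $\partial$ we also get
\begin{equation}\label{eq:V}
|\bV|\le c\,a|\bX|,\qquad|\partial\bV|\le c\,a|\partial\bX| .
\end{equation}
So Lemma~\ref{lem:phi} and Lemma~\ref{lem:elast}\,(i) give \eqref{eq:mu}, and Young's inequality gives \eqref{eq:lower}.

Since $\bR$ is self-equilibrated, $\int_\Omega\bR\cdot\bD\bv\,dx=0$. By \eqref{eq:relations} this means
\[
\frac12\frac d{dt}\int_\Omega e(\bR,\bZ)\,dx+\int_\Omega\bV\cdot\bX\,dx=\int_\Omega\bV\cdot\bTh\,dx .
\]
We have $\varphi^*(|\bV|)\le c\,\varphi(|\bX|)$ and $|\bX|^2\le c\,(e(\bR,\bZ)+|\bTh|^2)$. The inequalities of Young and Gronwall therefore yield
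\[
\sup_{t\in I}\|\bR\|_2^2+\int_I\int_\Omega\varphi(|\bX|)\,dx\,dt\le C .
\]
The terms $|\bTh|+|\nabla\bTh|$ in $\lambda$ are controlled by \eqref{eq:data}. The remaining ones are controlled by Lemma~\ref{lem:interp} and Lemma~\ref{lem:elast}\,(ii), (iii), with $\bS=\bX-\bTh^D$ and $|\bar\pi|\le c\|\bR\|_2$.
\end{proof}

For a vector field $\xi\in C^2(\overline\Omega;\R^d)$ we write $\partial_\xi=\xi\cdot\nabla$, and we define
\begin{gather*}
\cE_\xi=\int_\Omega e(\partial_\xi\bR,\partial_\xi\bZ)\,dx,\qquad\cN_\xi=\int_\Omega a\,|\partial_\xi\bX|^2\,dx,\\
\cJ_\xi=\int_\Omega\partial_\xi\bR\cdot\partial_\xi\nabla\bv\,dx .
\end{gather*}
Applying $\partial_\xi$ to \eqref{eq:relations}, we obtain the pointwise identity
\[
\tfrac12\partial_t\,e(\partial_\xi\bR,\partial_\xi\bZ)+\partial_\xi\bV\cdot\partial_\xi\bX=\partial_\xi\bR\cdot\partial_\xi\nabla\bv+\partial_\xi\bV\cdot\partial_\xi\bTh .
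\]
We integrate over $\Omega$ and use \eqref{eq:GA} together with $\|\partial_\xi\bX\|_2^2\le c\,(\cE_\xi+\cK)$. This gives
\begin{equation}\label{eq:second}
\frac12\frac d{dt}\cE_\xi+c_1\cN_\xi\le\cJ_\xi+c\,\Big(\cE_\xi+\cK+\int_\Omega\lambda\mu\,dx\Big).
\end{equation}
Here and below the constants also depend on the vector fields, which will be fixed in terms of $\Omega$. It remains to estimate $\cJ_\xi$ at a fixed time.

\subsection{Interior and tangential derivatives}

\begin{proposition}\label{prop:tan}
Let $\tau\in C^2(\overline\Omega;\R^d)$ satisfy $\tau\cdot\bn=0$ on $\partial\Omega$. Then $|\cJ_\tau|\le c\int_\Omega\lambda\mu\,dx$ for a.e.\ $t\in I$.
\end{proposition}
\begin{proof}
Define $\widetilde R_{ij}=\sum_l\partial_l(\tau_lR_{ij}-\tau_jR_{il})$. Since $\diver\bR=\mathbf0$, we have $|\widetilde\bR-\partial_\tau\bR|\le c|\bR|$. Let $\bphi$ be smooth and vanish near $\Gamma_D$. The expression in brackets is antisymmetric in $j$ and $l$, and $\bR\bn=\mathbf0$ on $\Gamma_N$. Hence
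\[
\int_\Omega\widetilde\bR\cdot\nabla\bphi\,dx=\int_{\partial\Omega}\big((\tau\cdot\bn)\,\bR\cdot\nabla\bphi-\bR\bn\cdot\partial_\tau\bphi\big)\,ds=0 .
\]
By density, the integral on the left vanishes also for $\bphi=\partial_\tau\bv\in W^{1,2}_D(\Omega)$. As $\partial_\tau\nabla\bv=\nabla\partial_\tau\bv-\nabla\bv\nabla\tau$, we arrive at
\[
\cJ_\tau=\int_\Omega(\partial_\tau\bR-\widetilde\bR)\cdot\nabla\partial_\tau\bv\,dx-\int_\Omega\partial_\tau\bR\cdot(\nabla\bv\nabla\tau)\,dx .
\]
In the last integral we move $\partial_\tau$ to the second factor, which produces no boundary term. Both integrands are then bounded by $c|\bR|(|\nabla\bv|+|\nabla^2\bv|)$.
\end{proof}

\subsection{The normal derivative}
Near a boundary point we choose Cartesian coordinates in which $\Omega$ is given by $x_d>b(x')$, with $b\in C^4_c(\Rb)$. The map $y=(x',x_d-b(x'))$ preserves volume. It sends a neighbourhood of the point to a cube $Q$, and the part of $\Omega$ in this neighbourhood to $Q^+$. We take $Q$ so small that $Q^0$ corresponds to a subset of $\Gamma_D$ or to a subset of $\Gamma_N$.

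Choose $\eta,\tilde\eta,\chi\in C_c^\infty(Q;[0,1])$ such that $\eta(0)>0$, $\tilde\eta=1$ near $\spt\eta$, and $\chi=1$ near $\spt\tilde\eta$. We define the vector fields
\begin{equation}\label{eq:fields}
\nu=\eta\,\be_d,\qquad\tau_\alpha=\chi\,(\be_\alpha+\partial_\alpha b\,\be_d).
\end{equation}
The fields $\tau_\alpha$ are tangential, and $\partial_\nu=\eta\,\partial/\partial y_d$ and $\partial_{\tau_\alpha}=\chi\,\partial/\partial y_\alpha$.

\begin{proposition}\label{prop:normal}
For every $\delta>0$ and a.e.\ $t\in I$ we have
\[
|\cJ_\nu|\le\delta\cN+c_\delta\,(\cT+\cK),\qquad\text{where }\cT:=\sum_\alpha\cN_{\tau_\alpha}.
\]
\end{proposition}
\begin{proof}
We regard all fields as functions of $y\in Q^+$, and derivatives now refer to $y$. With $\bB$ from \eqref{eq:BA}, the original gradient of $\bv$ becomes $\nabla\bv\,\bB$. The field $\bSig:=\bR\bB^\top$ satisfies $\diver\bSig=\mathbf0$. If $Q^0$ corresponds to a part of $\Gamma_N$, it also satisfies $\bSig\be_d=\mathbf0$ on $Q^0$. The same holds for $\partial_t\bSig$.

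\emph{Step 1: reduction to the boundary.} Put $q_i=\tilde\eta\,\partial_dv_i$. The matrix $\bB$ does not depend on $y_d$, and $\partial_d\Sigma_{id}=-\sum_\beta\partial_\beta\Sigma_{i\beta}$. Therefore
\[
\cJ_\nu=\sum_{i,\beta}\int_\Rp\eta^2\big(\partial_d\Sigma_{i\beta}\,\partial_\beta q_i-\partial_\beta\Sigma_{i\beta}\,\partial_dq_i\big)\,dy .
\]
Moving $\eta^2$ under the derivatives of $\bSig$ changes this by at most $c\int\lambda\mu\,dy$. By \eqref{eq:lower} and Lemma~\ref{lem:calderon}, it suffices to estimate
\[
J:=\int_0^\infty\!\!\int_\Rb\psi_r[\eta^2\Sigma_{i\beta}]\;(\partial_\beta\psi)_r[q_i]\,dx\,\frac{dr}{r^2}
\]
for fixed $i$ and $\beta$.

\emph{Step 2: representation of the two factors.} Let $\bS=\bX-\bTh^D$. If $\bbH\ne0$, Lemma~\ref{lem:elast}\,(ii) shows that $\bSig$ and $\bw$ fall under case (a) of Proposition~\ref{prop:repr}, with $\widetilde\bbC$ in place of $\bbC$ and $\bY=-(\widetilde\bbC\bbH^{-1}\bS)\bB^\top$. If $\bbH=0$, then $\bSig$ falls under case (b) with $\bY=-\bS\bB^\top$. In both cases the terms containing $\bTh$ are bounded by $cr\av\lambda$, by Lemma~\ref{lem:Lambda}. Thus
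\begin{equation}\label{eq:first-factor}
\psi_r[\eta^2\Sigma_{i\beta}]=\sum_j\Lambda_j(m_jX_j)+E_1,\qquad|E_1|\le cr\av\lambda .
\end{equation}
Next, $\partial_t\bSig=\bbA\nabla\bv-(\bbC\bV)\bB^\top$ falls under case (a). Using both \eqref{eq:E1} and \eqref{eq:E2}, we get
\begin{equation}\label{eq:second-factor}
(\partial_\beta\psi)_r[q_i]=\sum_l\Lambda'_l(m'_lV_l)+E_2,\qquad|E_2|\le c\min\{r,r^2\}\av\mu .
\end{equation}
Here $X_j$ and $V_l$ are entries of $\bX$ and $\bV$, and $\chi=1$ on the supports of all $m_j$ and $m_l'$. Accordingly we split $J=J_1+J_2+J_3$, with the integrands
\[
\sum_{j,l}\Lambda_j(m_jX_j)\,\Lambda_l'(m_l'V_l),\qquad E_1\,(\partial_\beta\psi)_r[q_i],\qquad E_2\sum_j\Lambda_j(m_jX_j).
\]

\emph{Step 3: the main term.} Fix $j$ and $l$, and abbreviate $\bF=\bF^A(\bX)$ and $m=m_j$. We apply Proposition~\ref{prop:bilinear} to
\[
f=mX_j,\qquad g=m_l'V_l,\qquad\omega=\sqrt a\;\mathbf1_{\{\chi=1\}} .
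\]
By \eqref{eq:V}, condition \eqref{eq:hyp-g} holds with
\[
h_1=c\,\chi\sqrt a\,(|\nabla'\bX|+|\bX|),\qquad h_2=c\,\chi\sqrt a\,(|\partial_d\bX|+|\bX|).
\]
To check \eqref{eq:hyp-f}, let $\chi(y)=1$. If $m(z)\ne0$, then $\chi(z)=1$, and \eqref{eq:two-point} gives
\begin{align*}
\omega(y)|f(z)-f(y)|&\le2|m(z)|\,|\bF(z)-\bF(y)|+|m(z)-m(y)|\,|\bF(y)|\\
&\le3\|m\|_\infty|(\chi\bF)(z)-(\chi\bF)(y)|+|(m\bF)(z)-(m\bF)(y)| .
\end{align*}
If $m(z)=0$, the left-hand side is at most $|(m\bF)(y)|$, and the same bound holds. So \eqref{eq:hyp-f} is satisfied with $\bW=c\,(\chi\bF,m\bF)$.

We have $\|h_1\|_2^2\le c\,(\cT+\cK)$ and, by \eqref{eq:mu}, $\|h_2\|_2^2+\|\nabla\bW\|_2^2\le c\,(\cN+\cK)$. Hence
\[
|J_1|\le c\,\eps^{-1}(\cT+\cK)^{1/2}(\cN+\cK)^{1/2}+c\,\eps^{1/2}(\cN+\cK).
\]
Choosing $\eps$ small and using Young's inequality, we obtain $|J_1|\le\delta\cN+c_\delta(\cT+\cK)$.

\emph{Step 4: the remainders.} Lemma~\ref{lem:Lambda} gives
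\[
|(\partial_\beta\psi)_r[q_i]|\le cr\av\mu,\qquad|\Lambda_j(m_jX_j)|\le c\,\big(\av\lambda+\av{\chi\bX}^0\big).
\]
Together with \eqref{eq:first-factor}, \eqref{eq:second-factor} and \eqref{eq:max}, this yields
\[
|J_2|+|J_3|\le c\int_0^\infty\!\!\int_\Rb\big(M\lambda+\min\{1,r^{-1}\}\av{\chi\bX}^0\big)\,M\mu\,dx\,dr .
\]
By Lemma~\ref{lem:interp} and \eqref{eq:mu}, we have $\int\varphi(M\lambda)\le c\,\cK$ and $\int\varphi^*(M\mu)\le c\,(\cN+\cK)$. Next we use $\varphi(st)\le s^2\varphi(t)$ for $s\le1$ and Jensen's inequality to get
\begin{align*}
\int_0^\infty\!\!\int_\Rb\varphi\big(\min\{1,r^{-1}\}\av{\chi\bX}^0\big)\,dx\,dr
&\le c\int_\Rb|\chi\bF|^2\,dy'\\
&\le c\,\|\chi\bF\|_2\|\partial_d(\chi\bF)\|_2\le c\,\cK^{1/2}(\cN+\cK)^{1/2}.
\end{align*}
Young's inequality from Lemma~\ref{lem:phi}\,(ii) now gives
\[
|J_2|+|J_3|\le\delta\,(\cN+\cK)+c_\delta\,\cK^{1/2}(\cN+\cK)^{1/2}\le2\delta\cN+c_\delta'\,\cK .
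\]
Since $\delta>0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:uniform}
With a constant $C$ independent of $A$, we have
\[
\sup_{t\in I}\big(\|\bR\|_{1,2}^2+\|\bbH\bZ\|_{1,2}^2\big)+\int_I\big(\|\bF^A(\bX)\|_{1,2}^2+\|\partial_t\bZ\|_{1,p'}^{p'}\big)\,dt\le C .
\]
\end{proposition}
\begin{proof}
Cover $\partial\Omega$ by finitely many of the sets $\{\eta>0\}$. Choose $\eta_0\in C_c^\infty(\Omega)$ positive on the part of $\Omega$ that is not covered. Let $\nu$ run through the transversal fields in \eqref{eq:fields}. Let $\tau$ run through the tangential fields in \eqref{eq:fields} and the fields $\eta_0\be_1,\dots,\eta_0\be_d$. Together these fields span $\R^d$ at every point of $\overline\Omega$, so that
\[
c_1\Big(\sum_\tau\cN_\tau+\sum_\nu\cN_\nu\Big)\ge c_0\,\cN
\]
for some $c_0>0$. For $L\ge1$ put $\cE=L\sum_\tau\cE_\tau+\sum_\nu\cE_\nu$. By \eqref{eq:second} and Propositions~\ref{prop:tan} and~\ref{prop:normal},
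\[
\frac12\cE'+c_0\,\cN+c_1(L-1)\sum_\tau\cN_\tau\le\delta\cN+c_\delta\sum_\tau\cN_\tau+c_{\delta,L}\Big(\cE+\cK+\int_\Omega\lambda\mu\,dx\Big).
\]
We first fix $\delta=c_0/4$. Then we fix $L$ with $c_1(L-1)\ge c_\delta$. Finally we apply \eqref{eq:lower} with a sufficiently small parameter. The result is
\[
\cE'+c_0\,\cN\le c\,(\cE+\cK).
\]
We have $\cE(0)\le c\|\bZ_0\|_{1,2}^2$ and $\int_I\cK\,dt\le C$. So Gronwall's lemma bounds $\sup_I\cE$ and $\int_I\cN\,dt$. The $L^2$-norms of $\bR$ and $\bbH\bZ$ are bounded by the energy estimate in the proof of Proposition~\ref{prop:energy}. The remaining terms are bounded by \eqref{eq:mu} and Lemma~\ref{lem:phi}\,(i).
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
We restore the index $A$. By Proposition~\ref{prop:uniform}, the fields $\bZ^A$ are bounded in $W^{1,p'}(I;W^{1,p'}(\Omega))$. This space embeds compactly into $C(\overline I;L^{p'}(\Omega))$. Along a sequence $A\to\infty$ we thus have $\bZ^A\to\bZ$ weakly in the first space and strongly in the second.

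Define $\bX$ from $\bZ$ as in \eqref{eq:ode}. By \eqref{eq:ADN}, $\bX^A\to\bX$ in $L^{p'}(I\times\Omega)$, and a.e.\ along a subsequence. Since $\bG^A\to\bG$ and $\bF^A\to\bF$ locally uniformly, we get
\[
\bG^A(\bX^A)\to\bG(\bX),\qquad\bF^A(\bX^A)\to\bF(\bX)\qquad\text{a.e.\ in }I\times\Omega .
\]
These limits coincide with the weak limits, so $\partial_t\bZ=\bG(\bX)$. Weak lower semicontinuity and \eqref{eq:data} give \eqref{eq:regular} with the asserted bound. As $|\bX|^p\le|\bF(\bX)|^2$, the field $\bZ$ is a regular weak solution.

For uniqueness, let $\bZ_1,\bZ_2$ be weak solutions. Put $\bZ=\bZ_1-\bZ_2$, $\bR=\cR\bZ$ and $\bS=\bR^D-\bbH\bZ=\bX_1-\bX_2$. Then $\bS\in L^p(I\times\Omega)$ and $\bR\in C(\overline I;L^{p'}(\Omega))$. Lemma~\ref{lem:elast}\,(ii), (iii) shows that $\bR$ and $\bbH\bZ$ belong to $L^p(I\times\Omega)$. Since $\partial_t\bR,\partial_t\bZ\in L^{p'}(I\times\Omega)$, we may test the equilibrium condition for $\bR$ with $\cU\partial_t\bZ$ and integrate in time. We obtain
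\[
\frac12\int_\Omega e(\bR,\bZ)(t)\,dx=-\int_0^t\!\!\int_\Omega\big(\bG(\bX_1)-\bG(\bX_2)\big)\cdot\bS\,dx\,ds\le\gamma_2\int_0^t\|\bS\|_2^2\,ds .
\]
Because $|\bS|^2\le c\,e(\bR,\bZ)$, Gronwall's lemma gives $\bX_1=\bX_2$. Then \eqref{eq:ode} gives $\bZ_1=\bZ_2$.
\end{proof}

\subsection{Smooth solutions in the plane}
For $d=2$ the bound on $\bF(\bX)$ is exactly what is needed for the logarithmic argument of Brezis and Gallou\"et~\cite{BG}. We use the inequality of Brezis and Wainger~\cite{BW}: for $d=2<q$,
\begin{equation}\label{eq:BW}
\|f\|_\infty^2\le c(q)\,\big(1+\|f\|_{1,2}^2\big)\log\big(3+\|f\|_{1,q}\big).
\end{equation}

\begin{theorem}\label{thm:2d}
In the setting of Theorem~\ref{thm:MT}, let $d=2$, $2<q<\infty$ and $l\ge1$. Assume that $\bZ_0\in W^{l,q}(\Omega)$ and $\bTh\in L^\infty(I;W^{l,q}(\Omega))$. If $l\ge2$, assume also that $\bG\in C^l$ and $\partial\Omega\in C^\infty$. Then
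\[
\bsig\in L^\infty(I;W^{l,q}(\Omega))\subset L^\infty(I;C^{l-1,1-2/q}(\overline\Omega)),\qquad\bZ\in W^{1,\infty}(I;W^{l,q}(\Omega)).
\]
\end{theorem}
\begin{proof}
Constants $C$ may now depend on $q$ and on the new norms of the data. By \eqref{eq:picard}, the function
\[
y(t):=3+\|\bZ_0\|_{1,q}+\int_0^t\|\partial_t\bZ^A\|_{1,q}\,ds
\]
is finite. By \eqref{eq:ADN} and the embedding $W^{1,q}\subset L^\infty$, we have $\|\bX^A\|_{1,q}\le Cy$ and $\|\bF^A(\bX^A)\|_{1,q}\le Cy^{p/2}$. Note also that $a(|\bP|)\le c\,(1+|\bF^A(\bP)|^2)$. Hence \eqref{eq:V} and \eqref{eq:BW} give
\[
y'\le C\,\|a(|\bX^A|)\|_\infty\,y\le C\,\big(1+\|\bF^A(\bX^A)\|_{1,2}^2\big)\,y\log y .
\]
By Proposition~\ref{prop:uniform}, $\log\log y$ is bounded on $I$ independently of $A$. Letting $A\to\infty$ we find $\bZ,\bX\in L^\infty(I;W^{1,q}(\Omega))$. In view of \eqref{eq:ode}, this proves the case $l=1$.

Let $l\ge2$. Since $\bX$ is bounded, we may replace $\bG$ by a compactly supported $C^l$ map without changing the solution. Then $\bZ$ is the limit of the Picard iterates for the modified map. As in \eqref{eq:picard}, the iterates $\bZ_n$ and the corresponding $\bX_n$ are bounded in $L^\infty(I;W^{1,q}(\Omega))$, hence uniformly. Moser's inequality~\cite{Mo} states that
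\[
\|\bG(\bX_n)\|_{l,q}\le c(\bG,\|\bX_n\|_\infty)\,\|\bX_n\|_{l,q}.
\]
Together with \eqref{eq:ADN} it shows that \eqref{eq:picard} holds with $W^{l,q}$ in place of $W^{1,q}$. So the iterates are bounded in $L^\infty(I;W^{l,q}(\Omega))$, and the assertion follows.
\end{proof}

\end{document}
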